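# Master equation theory of the success probability of coherent Ising machines with squeezed reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the success probability of a weakly nonlinear coherent Ising machine from its quantum master equation, without truncating the Wigner equation. On an unfrustrated network, the failure probability follows a power law in a single noise amplitude, and we determine its exponent and prefactor. On a long ring, the success probability converges to an explicit scaling function. These laws prove that cooling and squeezing the reservoir help. They also show that the benefit peaks at a finite squeezing, where the failure probability is of the order of the 3/2 power of its vacuum value. Squeezing the pump phase as well raises this power to 1.8 for 16 spins, and towards 2 for longer rings.

## 1 Introduction

A degenerate optical parametric oscillator (DOPO) above threshold settles into one of two opposite phases and can therefore store an Ising spin. A coherent Ising machine (CIM) couples $N$ such oscillators so that low-energy spin configurations suffer little loss [1,2]. The oscillation grows from fluctuations entering through the open ports, so the state of those ports affects the answer.

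Maruo, Utsunomiya and Yamamoto [3] integrated truncated Wigner equations for a 16-spin antiferromagnetic ring. They found that the ground state is reached more often when the input field is cooled or squeezed, and they expected the anti-squeezed quadrature to be harmless. Inui and Yamamoto [4] extended such simulations to other coupling schemes. Hamerly et al. [5] described the ring by a linear growth stage followed by saturation, and fitted a formula to its simulated success probability. Simulations without truncation use the positive-$P$ representation [6] or stochastic wave functions [7]. To our knowledge, no law for the dependence of the success probability on the reservoir has been proved.

We obtain this law for the abruptly switched pump used in Sec. VI of [3]. Let $g$ be the saturation parameter, $r$ the squeezing parameter and $n_{th}$ the thermal photon number. Let $\mu$ be the phase noise of the pump relative to vacuum. For small $g$,

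$$P_{\rm fail}\simeq C\sigma^{\theta},\qquad \sigma^2=g^2(2n_{th}+1)\left(e^{-2r}+\mu g^2e^{2r}\right),\qquad \theta=\frac{\lambda_0}{\lambda_1}-1,$$

where $\lambda_0>\lambda_1$ are the two largest net gains of the network. The second term of $\sigma^2$ arises because pump phase noise transfers anti-squeezed fluctuations into the amplified quadrature.

Several ingredients have precedents. Replacing the decay of an unstable state by a deterministic flow with a random seed is the quasi-deterministic approximation [8]. Pump phase noise is known to limit the squeezing of a parametric amplifier [9]. Bakhtin and Chen [10] proved power laws for atypical exits of classical diffusions from a repelling point. We also use the order argument of Hirsch [11] and the pinning argument of Keener [12].

The main new tool is an error bound for the quantum dynamics. It remains valid under strong squeezing and is smaller than the failure probability itself. General comparisons of Lindblad and Fokker–Planck dynamics [13] impose growth and nondegeneracy conditions, and are not formulated for two-photon loss with arbitrarily squeezed noise.

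Section 2 sets up the master equation. In Sec. 3 we reduce it to a classical flow for arbitrary couplings. Section 4 gives the failure law and the optimal squeezing, and Sec. 5 treats long rings.

## 2 Master equation for coupled DOPOs

Write $\hat a_j=\hat x_j+i\hat p_j$, with $[\hat x_j,\hat p_k]=i\delta_{jk}/2$. The Ising energy is $-\sum_{j<k}J_{jk}s_js_k$, where $J$ is real and symmetric with $\|J\|<1$. With the pump modes eliminated and a pump rate $E>0$ applied from $t=0$,

$$\dot\rho=\mathcal L_{\rm lin}\rho+\sum_j\Big(\frac E2[\hat a_j^{\dagger2}-\hat a_j^2,\rho]+g^2\mathcal D[\hat c_j]\rho\Big).\tag{1}$$

Here $\mathcal D[\hat c]\rho=\hat c\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\rho\}$ and

$$\hat c_j=\sqrt\mu\,(\hat x_j^2-\hat p_j^2)+\frac{i}{\sqrt\mu}(\hat x_j\hat p_j+\hat p_j\hat x_j),\qquad 0<\mu\le1 .$$

A coherent pump has $\mu=1$ and $\hat c_j=\hat a_j^2$. A phase-squeezed pump has $\mu<1$.

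The linear network $\mathcal L_{\rm lin}$ has the exact Wigner dynamics

$$dx=-\Gamma_xx\,dt+(\nu_xD_x)^{1/2}dW,\qquad dp=-\Gamma_pp\,dt+(\nu_pD_p)^{1/2}dW',$$

with $\nu_{x}=(2n_{th}+1)e^{-2r}$, $\nu_{p}=(2n_{th}+1)e^{2r}$ and $r\ge0$. We allow either of two couplings.

| Coupling | $\Gamma_x$ | $\Gamma_p$ | $D_x$ | $D_p$ |
|---|---|---|---|---|
| Optical path | $I-J$ | $I-J$ | $(I-J)/2$ | $(I-J)/2$ |
| Amplified delay line | $I-J$ | $I$ | $(I-J/2)^2/2$ | $I/2$ |

The second is the continuous-time limit of the discrete model of [3]. As in that model, every signal loss port sees the prepared reservoir. In both cases $\mathcal L_{\rm lin}$ has the Hamiltonian $\frac12\sum(\Gamma_p-\Gamma_x)_{jk}\{\hat x_j,\hat p_k\}$ and the jump operators $\sqrt{n_{th}+1}\,\hat b_j$ and $\sqrt{n_{th}}\,\hat b_j^\dagger$, where $\hat b=2(e^rD_p^{1/2}\hat x+ie^{-r}D_x^{1/2}\hat p)$.

The initial state is the stationary state of $\mathcal L_{\rm lin}$. It is Gaussian with covariances $\nu_x\Sigma_x$ and $\nu_p\Sigma_p$, where $\Sigma=(2\Gamma)^{-1}D$. The spins are the signs of the $\hat x_j$ measured at a time $T$.

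Let ${\rm Op}(f)$ be the symmetrically ordered operator with symbol $f(x,p)$, and write $\langle f\rangle={\rm Tr}[\rho\,{\rm Op}(f)]$. Put $M=E-\Gamma_x$ and $B=E+\Gamma_p$. Equation (1) gives $d\langle f\rangle/dt=\langle\mathcal Gf\rangle$, with

$$\begin{aligned}\mathcal G={}&Mx\cdot\nabla_x-Bp\cdot\nabla_p+\tfrac{\nu_x}2D_x\!:\!\nabla_x^2+\tfrac{\nu_p}2D_p\!:\!\nabla_p^2\\&+g^2\sum_j\Big[-(x_j^2+p_j^2)R_j+\tfrac\mu2(p_j\partial_{x_j}+x_j\partial_{p_j})^2+\tfrac1{2\mu}(x_j\partial_{x_j}-p_j\partial_{p_j})^2-\tfrac1{16}(4+R_j)\Delta_j\Big],\end{aligned}\tag{2}$$

where $R_j=x_j\partial_{x_j}+p_j\partial_{p_j}$ and $\Delta_j=\partial_{x_j}^2+\partial_{p_j}^2$.

To check (2) for $\mu=1$ and real $f$, set $\alpha=x+ip$. The operator $\hat a^{\dagger2}[{\rm Op}(f),\hat a^2]$ has symbol $(\alpha^*-\frac12\partial_\alpha)^2(-2\alpha\partial_{\alpha^*}f)$, and the bracket is its real part. Changing $\mu$ rescales only the double commutators with $\hat x^2-\hat p^2$ and $\hat x\hat p+\hat p\hat x$, which are the two squared vector fields.

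The only term of (2) that raises polynomial degree is the cubic damping. Consequently the Heisenberg generator satisfies $\mathcal L^\dagger(\hat n+1)^k\le C_k(\hat n+1)^k$ for the total photon number $\hat n$. This is the standard criterion under which the evolution preserves the trace and keeps all moments finite [14]. Finite moments justify differentiating the expectations below.

Finally, define

$$\sigma^2=g^2\nu_x+g^4\mu\nu_p,\qquad q=\frac{g^4\mu\nu_p}{\sigma^2},\qquad \zeta=\sigma+g^2\nu_p+\frac{g^2}{\mu}.\tag{3}$$

We assume $\zeta<1$. In particular, the anti-squeezed light alone does not saturate the gain.

## 3 Reduction to a classical flow with a random seed

In this section $J$ is arbitrary, and the largest eigenvalue $\lambda_0$ of $M$ is positive. The letter $K$ denotes constants bounded by a polynomial in $N$. The polynomial may depend on $E$, $\lambda_0$ and $\|J\|$, but not on $g,r,n_{th},\mu$ or time.

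We use the moving scale

$$\ell=\min(\sigma e^{\lambda_0t},1),\qquad u=gx/\ell,\qquad v=p/\sqrt{\nu_p}.$$

Substitution in (2) gives

$$\mathcal G=\mathcal G_0-\sum_j(\ell^2u_j^2+g^2\nu_pv_j^2)R_j+\frac{\mu\ell^2}{2\nu_p}\sum_ju_j^2\partial_{v_j}^2+\zeta\mathcal G_1,\tag{4}$$

$$\mathcal G_0=Mu\cdot\nabla_u-Bv\cdot\nabla_v+\tfrac12D_p\!:\!\nabla_v^2+\frac{\sigma^2}{2\ell^2}\Big[(1-q)D_x\!:\!\nabla_u^2+q\sum_jv_j^2\partial_{u_j}^2\Big].$$

The terms collected in $\zeta\mathcal G_1$ carry the factors $g^2\mu$, $g^2/\mu$, $g^2/\nu_p$ and $g^4/\ell^2$. All are at most $\zeta$; for the last one, $g^4/\ell^2\le g^2/\nu_x\le g^2\nu_p$. Thus $\mathcal G_1$ has bounded coefficients. Each of its terms is a derivative of order $m\in\{1,2,3\}$ multiplied by a monomial of degree at most $m$.

A *word* is a product of the operators $\hat u_j,\hat v_j$. Let $S_k(t)$ be the sum of ${\rm Tr}[\rho\,\hat w^\dagger\hat w]$ over all words of length at most $k$.

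**Theorem 3.1.** *For $k\le3$ and $K\zeta t\le1$, we have $S_k(t)\le K(1+t)^k$.*

*Proof.* Let $Q=|u|^2+|v|^2$. Since $|[\hat u_j,\hat v_j]|\le\frac12$, the following hold for polynomials with coefficients bounded by $K$.

(a) If $\deg P\le2k$, then $|\langle P\rangle|\le KS_k$, by the Cauchy–Schwarz inequality.

(b) Reordering a word produces terms whose degree is lower by at least two. Hence $S_k\le\langle Q^k\rangle+KS_{k-1}$.

(c) If $P$ is real and $\deg P\le k+1$, the symbol of ${\rm Op}(P)^2\ge0$ is $P^2$ plus terms of degree at most $2k-2$. This is because the Poisson bracket of $P$ with itself vanishes. Hence $\langle P^2\rangle\ge-KS_{k-1}$.

Write $P\preceq P'$ if $P'-P$ is a sum of squares of real polynomials. For each coordinate $z$ we have $\partial_z^2Q^k\preceq4k^2Q^{k-1}$. Also,

$$R_jQ^k=2k(u_j^2+v_j^2)Q^{k-1},\qquad u\cdot(M-\dot\ell/\ell)u\preceq\lambda_0\ell^2|u|^2 .$$

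With $\partial_t$ taken at fixed $x,p$, equation (4) therefore yields

$$(\partial_t+\mathcal G)Q^k\preceq\frac{2k^2\sigma^2}{\ell^2}Q^k+2k\ell^2Q^{k-1}\sum_j\big[(\lambda_0+k)u_j^2-u_j^4\big]+\zeta\mathcal G_1Q^k+P_k,$$

where $\deg P_k\le2k-2$. Each bracket is $\preceq(\lambda_0+k)^2/4$. The discarded squares are squares of polynomials of degree at most $k+1$, and their number and coefficients are bounded by $K$. By (a)–(c),

$$\frac d{dt}\langle Q^k\rangle\le\Big(\frac{2k^2\sigma^2}{\ell^2}+K\zeta\Big)\langle Q^k\rangle+KS_{k-1}.$$

Initially $\langle Q^k\rangle\le K$, and $\int_0^t\sigma^2\ell^{-2}\le1/(2\lambda_0)+\sigma^2t$. Gronwall's inequality, (b) and induction from $S_0=1$ finish the proof. ∎

We now define the classical description. Let $\Phi_t$ be the flow of

$$\dot X=F(X):=MX-X^3,$$

with the cube taken componentwise. The seed is generated by the linear c-number equations

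$$\begin{aligned}dV&=-BV\,dt+D_p^{1/2}dW',\\ dY&=MY\,dt+\sqrt{1-q}\,D_x^{1/2}dW+\sqrt q\;{\rm diag}(V)\,dW''.\end{aligned}\tag{5}$$

The Wiener processes are independent. The initial values are independent centered Gaussians with covariances $\Sigma_p$ and $(1-q)\Sigma_x$. Set

$$t_1=\frac{\ln(1/\sigma)}{2\lambda_0},\qquad X_T=\Phi_{T-t_1}(\sigma Y_{t_1}).$$

For $f:\mathbb R^N\to\mathbb R$, let $\|f\|$ be the largest supremum norm among its partial derivatives of order $0$ to $3$.

**Theorem 3.2.** *For $T\ge t_1$,*

$$\big|\langle f(gx)\rangle_T-\mathbb Ef(X_T)\big|\le K\|f\|\,\zeta\,(1+T)^{5/2}(1+\sigma e^{\lambda_0T})^3.\tag{6}$$

*If $F\cdot\nabla f\ge0$ everywhere and $t_1\le T'\le T$, then also*

$$\langle f(gx)\rangle_T\ge\langle f(gx)\rangle_{T'}-K\|f\|\,\zeta\,(1+T)^{5/2}.\tag{7}$$

*Proof.* Both claims are trivial unless Theorem 3.1 applies on $[0,T]$. Multiplying a symbol by a coordinate amounts to taking half the anticommutator with that coordinate. For a monomial $P(u,v)$ of degree at most three, the Cauchy–Schwarz inequality thus gives

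$$|\langle Ph\rangle_t|\le K(1+t)^{3/2}\,\|{\rm Op}(h)\|_{\rm op}.\tag{8}$$

*Derivatives of the flow.* We have $\frac d{dt}|X|^2\le2\lambda_0|X|^2-2|X|^4/N$. Hence $|\Phi_t(X)|^2\le N(\lambda_0+1/(2t))$ for every initial point. The Jacobian $M-3\,{\rm diag}(X^2)$ is at most $\lambda_0$, so $\|\nabla\Phi_t\|\le e^{\lambda_0t}$. Variation of constants gives

$$\|\nabla^2\Phi_t\|\le6\int_0^te^{\lambda_0(t-s)}|\Phi_s|\,e^{2\lambda_0s}ds\le Ke^{2\lambda_0t},$$

$$\|\nabla^3\Phi_t\|\le K\int_0^te^{\lambda_0(t-s)}(1+|\Phi_s|)\,e^{3\lambda_0s}ds\le Ke^{3\lambda_0t}.$$

*A test function.* Define

$$h_t=\begin{cases}f(\Phi_{T-t}(gx)),&t\ge t_1,\\ \mathbb E\,[f(X_T)\mid\sigma Y_t=gx,\ V_t=v],&t\le t_1.\end{cases}$$

Then $\langle h_T\rangle_T=\langle f(gx)\rangle_T$ and $\langle h_0\rangle_0=\mathbb Ef(X_T)$. We claim that

$$\|{\rm Op}(\partial_{u,v}^\gamma h_t)\|_{\rm op}\le K\|f\|(\sigma e^{\lambda_0T})^{|\gamma|},\qquad1\le|\gamma|\le3.\tag{9}$$

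For $t\ge t_1$ these are multiplication operators, and (9) follows from the flow bounds.

For $t<t_1$, put $s=t_1-t$ and condition on $W''$. Then

$$\sigma Y_{t_1}=\ell e^{Ms}u+\sigma Av+\Xi,\qquad A=\sqrt q\int_0^se^{M(s-s')}{\rm diag}(dW''_{t+s'})\,e^{-Bs'},$$

where $\Xi$ is conditionally Gaussian and does not depend on $u,v$. The Gaussian matrix $A$ satisfies $\mathbb E\|A\|^m\le Ke^{m\lambda_0s}$ for $m\le3$.

The conditional evolution is a Gaussian quantum channel. Indeed, for piecewise linear $W''$, equation (5) is the Wigner dynamics of $\mathcal L_{\rm lin}$, the pump, and a Hamiltonian proportional to $\sum_j\dot W_j''\hat p_j^2$. As such paths approach Brownian motion, the transfer matrix and noise covariance converge in probability, and Gaussian channels form a closed set.

The conditional Heisenberg map therefore contracts the operator norm. Differentiating $h_t$ applies this map to derivatives of $f\circ\Phi_{T-t_1}$, multiplied by entries of $\ell e^{Ms}$ and $\sigma A$. Averaging over $W''$ proves (9).

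*The error.* For $t<t_1$ we have $(\partial_t+\mathcal G_0)h_t=0$ and $\ell^2\le\sigma\le\zeta$. For $t>t_1$ the function $h_t$ does not depend on $v$, its time derivative cancels the drift $Mu-\ell^2u^3$, and $\sigma^2/\ell^2\le\sigma\le\zeta$.

In both cases, (4) shows that $(\partial_t+\mathcal G)h_t$ is a sum of at most $K$ terms $P\,\partial^\gamma h_t$. Here $\deg P\le3$, $1\le|\gamma|\le3$, and the coefficients are at most $K\zeta$. Applying (8) and (9) and integrating over time proves (6).

The same calculation for the fixed function $f(gx)$ gives, for $t\ge t_1$,

$$\frac d{dt}\langle f\rangle\ge\langle F\cdot\nabla f\rangle-K\|f\|\zeta(1+t)^{3/2}.$$

The first term is the expectation of a nonnegative function of $\hat x$. This proves (7). ∎

The proof also applies to the truncated Wigner equations, with supremum norms in place of operator norms, because truncation changes only $\mathcal G_1$. All laws below therefore hold for the truncated equations too.

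## 4 Failure probability and optimal squeezing

Fix a connected unfrustrated network. After sign changes $\hat a_j\to\pm\hat a_j$, its off-diagonal couplings are nonnegative, and success means that all measured signs agree. We assume that $J$ has equal row sums. The diagonal of $J$, which does not enter the Ising energy, can be used to arrange this.

Then $M=\lambda_0-\mathsf L$, where $\mathsf L$ is the graph Laplacian, and the top eigenvector is $e_0=N^{-1/2}(1,\dots,1)$. Let $\lambda_1>0$ be the next eigenvalue of $M$, with eigenspace $H_1$. Put

$$\theta=\lambda_0/\lambda_1-1,\qquad t_*=\lambda_1^{-1}\ln(1/\sigma).$$

The antiferromagnetic ring with even $N$ and coupling strength $\xi<1/2$ has

$$\lambda_0=E-1+2\xi,\qquad\lambda_1=\lambda_0-4\xi\sin^2(\pi/N).$$

**Theorem 4.1.** *Fix $E$ outside a finite set determined by $J$, and fix $\eta>0$. Let $g,r,n_{th},\mu$ vary so that $\sigma\to0$ and $\zeta\le\sigma^{4\theta+\eta}$. Suppose that $T-t_*\to\infty$ and $T=O(\ln(1/\sigma))$. Then*

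$$P_{\rm fail}=\big(C(q)+o(1)\big)\,\sigma^\theta,\tag{10}$$

*where the continuous function $C:[0,1]\to[0,\infty)$ is given by (15). For the ring with $N\ge4$ and $\lambda_0>3\xi$, it is strictly positive.*

*Proof.* Since $\zeta\ge\sigma$, the hypothesis implies $\theta<1/4$. In particular, $3\lambda_1>\lambda_0$.

*Equilibria.* With $y=X/\sqrt{\lambda_0}$ and $\beta=1/\lambda_0$, equilibria solve $y^3-y+\beta\mathsf Ly=0$. By elimination theory, the set of complex $\beta$ admitting a solution with singular Jacobian is finite or cofinite. For small $|\beta|$, all complex solutions are bounded and close to $\{0,\pm1\}^N$, hence nonsingular. The set is therefore finite, and we exclude the corresponding values of $E$.

The flow is now a gradient flow with bounded trajectories and finitely many equilibria, so every trajectory converges. It preserves the componentwise order, because the off-diagonal entries of $M$ are nonnegative.

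A nonzero equilibrium with $X\ge0$ is positive, by connectivity. The equations at its smallest and largest components then force $X=X^+:=\sqrt{\lambda_0}(1,\dots,1)$. Thus every stable equilibrium other than $\pm X^+$ has components of both strict signs.

Around each stable equilibrium, choose a smooth radially decreasing bump that equals one near its center. Take the supports small and disjoint, so that each bump is nondecreasing along the flow. Let $f_-$ be the sum of the bumps other than those at $\pm X^+$. Let $f_+$ be one minus the two bumps at $\pm X^+$. Then $f_-\le\mathbf 1_{\rm fail}\le f_+$. For fixed $s\ge0$, Theorem 3.2 gives

$$\mathbb Ef_-(X_{t_*+s})-o(\sigma^\theta)\le P_{\rm fail}\le\mathbb Ef_+(X_{t_*+s})+o(\sigma^\theta),\tag{11}$$

since the errors are $O(\zeta\sigma^{-3\theta}\ln^{5/2}(1/\sigma))$.

*Trajectories leaving the origin.* We use the identity

$$\frac d{dt}\Phi_{L-t}(e^{Mt}y)=\nabla\Phi_{L-t}(e^{Mt}y)\,(e^{Mt}y)^3 .\tag{12}$$

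Suppose $|e^{Mt}y|\le\varrho e^{-\lambda_1(L-t)}$ on $[0,L]$. Then, for $0\le L'\le L$,

$$\big|\Phi_L(y)-\Phi_{L'}(e^{M(L-L')}y)\big|\le\frac{\varrho^3e^{-(3\lambda_1-\lambda_0)L'}}{3\lambda_1-\lambda_0}.\tag{13}$$

Hence the limit

$$\Psi(c,z)=\lim_{L\to\infty}\Phi_L\big(e^{-ML}(ce_0+z)\big),\qquad c\in\mathbb R,\ z\in H_1,$$

exists locally uniformly. It satisfies

$$\Psi(c,z)=ce_0+z+O\big((|c|+|z|)^3\big),\qquad\Phi_t\Psi(c,z)=\Psi(e^{\lambda_0t}c,e^{\lambda_1t}z).$$

The limit is unchanged if we add to the initial point a vector $y_\perp$, orthogonal to $e_0$ and $H_1$, with $e^{\lambda_1L}|y_\perp|\to0$. To see this, apply (13) with $L'$ fixed and then let $L'\to\infty$.

If $c>c'$, the trajectories through $\Psi(c,z)$ and $\Psi(c',z)$ differ at time $-L$ by $e^{-\lambda_0L}(c-c')e_0+O(e^{-3\lambda_1L})$. They are therefore strictly ordered.

Two such trajectories cannot converge to the same unstable equilibrium. Near that equilibrium, the scalar product of their difference with the positive top eigenvector of the Jacobian would grow exponentially. So for each $z$, all but finitely many $c$ lead to a stable equilibrium. Define the set of failing values

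$$I(z)=\{c:\ \lim_{t\to\infty}\Phi_t\Psi(c,z)\ne\pm X^+\}.$$

*The seed.* Given the path $V$, the vector $Z=e^{-Mt_1}Y_{t_1}$ is a centered Gaussian with covariance

$$(1-q)\Sigma_x+\int_0^{t_1}e^{-Mt}\big[(1-q)D_x+q\,{\rm diag}(V_t^2)\big]e^{-Mt}dt.\tag{14}$$

For fixed $q$, its components in $\mathbb Re_0\oplus H_1$ converge as $t_1\to\infty$. All their moments are bounded uniformly in $q$.

For a small fixed $t_0$, the matrix (14) is bounded below by

$$\kappa={\rm const}\cdot\min\Big(1,\min_j\int_0^{t_0}V_j^2\,dt\Big).$$

Indeed, a unit vector has a component of modulus at least $N^{-1/2}$, and under $e^{-Mt}$ this component stays above half that value for $t\le t_0$. Each $V_j$ has infinitely many nonzero Karhunen–Loève modes. Its square integral therefore dominates a multiple of a $\chi^2_m$ variable for every $m$, and $\kappa^{-1}$ has all moments.

It follows that the limiting components have a continuous, strictly positive density $\pi_q(c,z)$. We will show that

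$$C(q)=\int_{H_1}\pi_q(0,z)\,|I(z)|\,dz,\tag{15}$$

where $|I(z)|$ is Lebesgue measure.

*Passage to the limit.* Write $Z=\sqrt\kappa\,Ge_0+Z'$, where $G$ is a standard Gaussian independent of $(V,Z')$. Let $Z_0'$ and $Z_1'$ be the components of $Z'$ along $e_0$ and $H_1$. With $L=t_*-t_1$,

$$\sigma Y_{t_1}=y(c):=e^{-ML}(ce_0+Z_1')+y_\perp,\qquad c=\sigma^{-\theta}(\sqrt\kappa\,G+Z_0').$$

The quantity $\delta=e^{\lambda_1L}|y_\perp|$ is $e^{-\lambda_1t_1}$ times the norm of the remaining components of $Y_{t_1}$. Their gains are below $\lambda_1$, so $\delta\to0$ in every moment. Let $\varphi_\kappa$ be the centered Gaussian density of variance $\kappa$. Integrating over $G$ gives

$$\sigma^{-\theta}\,\mathbb Ef_\pm(X_{t_*+s})=\mathbb E\int\varphi_\kappa(\sigma^\theta c-Z_0')\,f_\pm\big(\Phi_{L+s}(y(c))\big)\,dc.\tag{16}$$

We need a bound on the range of $c$. Put $\varrho=1+|Z_1'|+\delta$ and $l=l_0+\lambda_1^{-1}\ln\varrho$, with $l_0$ a large constant. Since $e^{\lambda_1L}\ge\sigma^{-1/2}$, the event $l>L$ has probability $o(\sigma^\theta)$ and may be discarded.

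Take $c=ae^{\lambda_0l}$ with a small constant $a$. Linear evolution for time $L-l$ brings $y(c)$ within $e^{-\lambda_1l_0}$ of $ae_0$. By (13), the nonlinear correction is $O(a^3)$ once $l_0$ is large. Every component of $\Phi_{L-l}(y(c))$ is then at least $a/(2\sqrt N)$. By order preservation, the same holds for all larger $c$.

Positive spatially constant solutions approach $X^+$, uniformly over initial values bounded away from zero. Comparison with them shows that $f_\pm=0$ after any further time exceeding $l_0$, if $l_0$ is large. Negative $c$ is symmetric.

The integrand of (16) is thus at most $\kappa^{-1/2}$ and vanishes for $|c|>{\rm const}\cdot\varrho^{1+\theta}$, uniformly in $s$, $q$ and $\sigma$. This gives uniform integrability. Along any sequence on which $q$ converges, (16) tends to

$$\mathbb E\Big[\varphi_\kappa(Z_0')\int f_\pm\big(\Phi_s\Psi(c,Z_1')\big)\,dc\Big],$$

evaluated in the limiting law.

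As $s\to\infty$, both inner integrals tend to $|I(Z_1')|$, so both expectations tend to (15). The same domination proves that $C$ is finite and continuous. Together with (11), this gives (10).

*Positivity on the ring.* Let $z_j=a\sin(\pi(2j-1)/N)$ with small $a>0$. The trajectory through $\Psi(0,z)$ obeys $X_{1-j}=-X_j$. Restricted to $1\le j\le N/2$, its equations preserve order, so it stays positive there. It cannot tend to zero, since $\frac d{dt}z\cdot X=\lambda_1z\cdot X-z\cdot X^3$ is positive when $X$ is small.

Its limit is therefore positive on that half of the ring. The smallest component $m$ on that half satisfies $0\ge\lambda_0m-m^3-2\xi m$, so $m^2\ge\lambda_0-2\xi$. The Jacobian at the limit is at most $\lambda_0-3m^2\le6\xi-2\lambda_0<0$.

This state with two domain walls is thus stable and has an open basin. Hence $|I(z')|>0$ for all $z'$ near $z$, and $C(q)>0$. ∎

We now apply the law to a ring with even $N\ge10$, $\lambda_0>3\xi$ and nonexceptional $E$. Here $\theta<1/6$. We read out at $T=3\lambda_1^{-1}\ln(1/g)$. Let $P_{\rm vac}\asymp g^\theta$ be the failure probability for $r=n_{th}=0$ and $\mu=1$. The symbol $\asymp$ means that the ratio stays between positive constants as $g\to0$.

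**Theorem 4.2.** *For this ring the following hold as $g\to0$.*

*(i) For fixed $r$ and $n_{th}$, with $\mu=1$,*

$$P_{\rm fail}/P_{\rm vac}\to\big[(2n_{th}+1)e^{-2r}\big]^{\theta/2}.$$

*(ii) Let $n_{th}=0$, $\mu=1$ and $1<a<(2-8\theta)/(1-2\theta)$. Uniformly for $1\le e^{2r}\le g^{-a}$,*

$$P_{\rm fail}\asymp\big(g^2e^{-2r}+g^4e^{2r}\big)^{\theta/2}.$$

*The best squeezing in this range is $r=\frac12\ln(1/g)+O(1)$, and it gives $P_{\rm fail}\asymp P_{\rm vac}^{3/2}$.*

*(iii) Let $n_{th}=0$ and $1<a<(2-4\theta)/(1+2\theta)$. With $e^{2r}=g^{-a}$ and $\mu=g^{2a-2}$,*

$$P_{\rm fail}\asymp P_{\rm vac}^{\,1+a/2}.$$

*Proof.* We check the hypothesis on $\zeta$ and insert (3) in (10).

In (i), $\zeta\asymp\sigma\asymp g$ and $q\to0$.

In (ii), write $e^{2r}=g^{-b}$, so that $\zeta\asymp\sigma+g^{2-b}$. For $b\le1$ we have $\sigma\asymp g^{1+b/2}$, and $2-b>4\theta(1+b/2)$ because $\theta<1/6$. For $1\le b\le a$ we have $\sigma\asymp g^{2-b/2}$, and $2-b>4\theta(2-b/2)$ by the choice of $a$. Finally, $\sigma^2=2g^3\cosh(2r+\ln g)$, and $C(q)$ lies between positive constants. This locates the optimum.

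In (iii), $\sigma^2=2g^{2+a}$ and $\zeta\asymp g^{2-a}$. The stated range gives $2-a>4\theta(1+a/2)$. ∎

Part (i) proves both trends observed in [3] and gives their size. Part (ii) shows that further squeezing becomes harmful near $e^{2r}=1/g$, long before the anti-squeezed light saturates the gain at $e^{2r}\sim g^{-2}$. Part (iii) overcomes this limit by suppressing the pump noise responsible for it.

For 16 spins, $\theta<0.0535$. Part (ii) then covers $e^{2r}\le g^{-7/4}$, and part (iii) with $a=1.6$ gives $P_{\rm fail}\asymp P_{\rm vac}^{1.8}$.

## 5 Success probability of long rings

The exponent $\theta$ decreases as $N^{-2}$, so failure ceases to be rare when $N^2$ is comparable to $\ln(1/\sigma)$. To describe this regime, take independent standard Gaussians $G_k,G_k'$ and define

$$U_\tau(y)=G_0+\sqrt2\sum_{k\ge1}e^{-4\pi^2k^2\tau}\big(G_k\cos2\pi ky+G_k'\sin2\pi ky\big),$$

$$\Pi(\tau)=\Pr[\,U_\tau\text{ has no zero on }[0,1]\,].$$

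The field $U_\tau$ is periodic white noise evolved by the heat equation. Since $G_0$ has a density, neither its minimum nor its maximum is zero, almost surely. In particular, $\Pi$ is continuous.

By the maximum principle, $\Pi$ is nondecreasing. It is strictly increasing, because profiles near $1+A\cos2\pi y$ with $A$ slightly above one have positive probability and soon lose their zeros. It tends to one as $\tau\to\infty$. It tends to zero as $\tau\to0$, because a profile without zeros has every Fourier coefficient bounded by $2|G_0|$.

**Theorem 5.1.** *Fix $\xi$, $\lambda_0>4\xi$ and $\eta>0$. Let $N\to\infty$ through even values, with $\zeta\le\sigma^\eta$ and*

$$\frac{\xi\ln(1/\sigma)}{\lambda_0N^2}\to\tau\in(0,\infty).$$

*If $(1+\eta)\lambda_0^{-1}\ln(1/\sigma)\le T=O(\ln(1/\sigma))$, the success probability converges to $\Pi(\tau)$.*

*Proof.* *Growth.* Let $\phi_k$, $-N/2<k\le N/2$, be the real orthonormal Fourier basis. The eigenvalues of $\mathsf L$ are $\omega_k=4\xi\sin^2(\pi k/N)$. We have $2t_1\omega_k\to4\pi^2k^2\tau$ for fixed $k$, and $t_1\omega_k\ge{\rm const}\cdot k^2$ for all $k$. Since $M\ge\lambda_0-4\xi>0$, equation (14) shows that the Fourier coefficients of $Z$ have uniformly bounded variances.

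The covariance of $V_t$ is circulant and uniformly bounded. Hence $\sum_j\phi_k(j)\phi_l(j)V_j(t)^2$ has mean $\delta_{kl}\mathbb EV_1(t)^2$ and variance $O(1/N)$. By (14), any fixed set of Fourier coefficients has conditional covariance $s_N^2I+o(1)$ in probability. Here $s_N$ is deterministic and lies between positive constants.

The high modes are controlled by the bound on $t_1\omega_k$. Therefore the interpolated profile $\sqrt N\,e^{-2t_1\mathsf L}Z/s_N$ converges in law to $U_\tau$ in the uniform norm. Likewise, $\|e^{-t_1\mathsf L}Z\|_\infty=O(N^{-1/2})$ in probability.

By the maximum principle, $e^{Mt}$ and $\nabla\Phi_t$ have norm at most $e^{\lambda_0t}$ on $\ell^\infty$. Applying (12) to $\sigma Y_{t_1}=e^{-\lambda_0t_1}e^{-t_1\mathsf L}Z$ gives

$$\|X_{2t_1}-e^{-2t_1\mathsf L}Z\|_\infty\le\frac{\|e^{-t_1\mathsf L}Z\|_\infty^3}{2\lambda_0}=O(N^{-3/2})$$

in probability. Thus $\sqrt NX_{2t_1}/s_N$ also converges to $U_\tau$. Letting $N\to\infty$ and then $\delta\to0$, the following events have limiting probabilities $\Pi(\tau)$ and $1-\Pi(\tau)$.

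(A) All components of $X_{2t_1}$ exceed $\delta/\sqrt N$, or all lie below $-\delta/\sqrt N$.

(B) One arc of at least $\delta N$ sites lies above $\delta/\sqrt N$, and another lies below $-\delta/\sqrt N$.

We may also assume $\|X_{2t_1}\|_\infty\le\sqrt{\lambda_0}$, a bound that the flow preserves.

*Saturation.* Evolve for a further time $s=\lambda_0^{-1}\ln N$. The constant solution starting at $\delta/\sqrt N$ reaches $\sqrt{\lambda_0}-o(1)$. In case (A), all components therefore saturate with the same sign.

In case (B), compare $X=X_{2t_1}$ with $X'=\max(X,\delta/\sqrt N)$. Since the cubic term is monotone,

$$0\le\Phi_s(X')-\Phi_s(X)\le Ne^{-s\mathsf L}(X'-X).$$

The vector $X'-X$ is bounded and vanishes on the positive arc. At the middle of that arc, the right side is at most a constant times $N\Pr[{\rm Poisson}(2\xi s)\ge\delta N/3]$, which tends to zero. Two adjacent sites there reach $\sqrt{\lambda_0}-o(1)$. The same holds, with the opposite sign, on the negative arc.

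*Pinning.* Put $y=X/\sqrt{\lambda_0}$ and $\beta=\xi/\lambda_0<1/4$. Then

$$\dot y_j/\lambda_0=y_j-y_j^3+\beta(y_{j-1}+y_{j+1}-2y_j).$$

Consider the cube $|y_j|\le1+2d$ for a small fixed $d$. If $y_j\ge1+d$, the right side is at most $-2d+2\beta d<0$. If $\frac12\le y_j\le\frac12+d$ and one neighbor is at least $\frac12$, it is at least $\frac38-\frac32\beta-O(d)>0$.

Choose a smooth even function $\psi$ that falls from one to zero on $[1+d,1+2d]$. Choose a smooth $\chi$ that rises from zero to one on $[\frac12,\frac12+d]$. Inside the cube, each $\psi(y_j)$ and each $\chi_j^\pm=\chi(\pm y_j)\chi(\pm y_{j+1})$ is nondecreasing along the flow. Hence

$$f_A=\prod_j\psi(y_j)\cdot\Big(\prod_j\chi_j^++\prod_j\chi_j^-\Big),\qquad f_B=\prod_j\psi(y_j)\cdot\prod_\pm\Big(1-\prod_j(1-\chi_j^\pm)\Big)$$

satisfy $F\cdot\nabla f\ge0$ everywhere, and $\|f_A\|,\|f_B\|\le K$.

These functions are bounded above by the indicators of success and of failure, respectively. At time $2t_1+s$, $f_A=1$ in case (A) and $f_B=1$ in case (B).

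At that time $\sigma e^{\lambda_0(2t_1+s)}=N$. The errors in (6) and (7) are therefore at most a polynomial in $N$ times $\zeta$, and $\zeta\le e^{-{\rm const}\cdot N^2}$. The lower limits of the success and failure probabilities are thus at least $\Pi(\tau)$ and $1-\Pi(\tau)$. Since these sum to one, the theorem follows. ∎

A prescribed success probability $P\in(0,1)$ is thus reached at the ring length

$$N\simeq\sqrt{\frac{\xi\ln(1/\sigma)}{\lambda_0\,\Pi^{-1}(P)}}.$$

With a coherent pump, (3) gives $\sigma^2\ge2g^3$. In the regime of Theorem 5.1, reservoir squeezing therefore lengthens the ring by at most a factor $\sqrt{3/2}$, and $e^{2r}=1/g$ attains this factor. The pump squeezing of Theorem 4.2(iii) is admissible here for every $a<2$, and gives factors arbitrarily close to $\sqrt2$. No larger factor is possible in this regime, because $\zeta<1$ implies $\sigma>g^2$.

## 6 Conclusion

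We derived the success probability of a CIM with thermal, vacuum or squeezed reservoirs from the full master equation. The failure probability of an unfrustrated network follows the power law (10), and the success probability of a long ring converges to $\Pi(\tau)$. The truncated Wigner equations obey the same laws, which justifies their use for these quantities.

Reservoir squeezing has an optimum at $e^{2r}\asymp1/g$, where it multiplies the failure exponent by $3/2$. Squeezing the pump phase as well allows any factor below $2/(1+2\theta)$.

The results are asymptotic in weak nonlinearity, and we do not claim a numerical fit to [3] at a particular $g$. The gain in exponent requires every signal loss port to be squeezed. A fixed admixture of vacuum bounds $\nu_x$ from below and leaves only a constant-factor gain. Gradual pumping and squeezing strong enough to saturate the gain are not covered. For frustrated couplings Theorem 3.2 still holds, but it does not determine which basins of the classical flow are ground states.
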